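\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathcal{Z}}

\begin{document}

\begin{center}
{\LARGE\textbf{Short proofs of two theorems on\\[2mm] piecewise-regular functions}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}\vspace*{5mm}

\noindent\textbf{Abstract.} We give short proofs of Bilski's theorems that continuous quasirational functions on nonsingular real algebraic varieties are piecewise-regular, and that piecewise-regular functions on closed semialgebraic sets have continuous quasirational extensions to $\R^n$. The first proof rests on l'H\^opital's rule, the second on sign conditions and one application of the \L{}ojasiewicz inequality.

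\section{Introduction}

Piecewise-regular maps were introduced by Kucharz \cite{Ku} and are used to approximate continuous maps into real algebraic varieties (cf.\ \cite{BiKu}, \cite{Ku}). Bilski \cite{Bi} has recently shown that piecewise-regular functions on a nonsingular algebraic set admit a description by a single fraction, much like the continuous rational functions studied in \cite{FHMM}, \cite{KoNo}. The purpose of this note is to give simpler proofs of both main theorems of \cite{Bi}.

We keep the conventions of that paper. Topological terms refer to the Euclidean topology unless the Zariski topology is named. A variety $V$ is nonsingular if all its points are nonsingular in dimension $\dim V$ in the algebraic sense of \cite[Section 3.3]{BCR}. Polynomials are elements of $\R[x_1,\ldots,x_n]$. We write $\Z(f)$ for the set of zeros of a function $f$, and put $\dim\emptyset=-1$.\vspace*{2mm}

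\noindent\textbf{Definition.} A function on a set $K\subset\R^n$ is \textit{regular} if it equals $p/q$ for polynomials $p,q$ such that $q$ has no zero in $K$. A continuous function on a semialgebraic set $S$ is \textit{piecewise-regular} if $S$ is a finite union of semialgebraic sets on each of which the function is regular.\vspace*{2mm}

\noindent\textbf{Definition.} A \textit{basic quasipolynomial} function is a continuous function on $\R^n$ having the same absolute value as some polynomial. Finite sums of such functions are called \textit{quasipolynomial}, and they form the class $QP(\R^n)$.\vspace*{2mm}

\noindent\textbf{Definition.} A function $g$ on a Zariski locally closed subvariety $V$ of $\R^n$ is \textit{quasirational} if $g=h/w$ on $V\setminus\Z(w)$, where $h\in QP(\R^n)$ and $w$ is a polynomial with $\Z(w)\cap V$ nowhere dense in $V$.\vspace*{2mm}

We prove the following results, which are Theorems 1.1 and 1.2 of \cite{Bi}.

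\begin{theorem}\label{thmA}
A continuous quasirational function on a nonsingular Zariski locally closed subvariety $V$ of $\R^n$ is piecewise-regular.
\end{theorem}

\begin{theorem}\label{thmB}
Let $f$ be a piecewise-regular function on a nonempty closed semialgebraic set $S\subset\R^n$. Then $f$ extends to a continuous quasirational function $g:\R^n\to\R$ such that
$$g=\frac{h}{w}\ \mbox{ on }\R^n\setminus\Z(w),$$
where $h\in QP(\R^n)$ and $w$ is a polynomial with $\dim\Z(w)<\dim S$. In particular, $\dim(\Z(w)\cap S)<\dim S$.
\end{theorem}

The characterization and the extension properties stated in \cite{Bi} follow at once.

\begin{corollary}\label{cor}
(a) Every piecewise-regular function on a closed semialgebraic subset of $\R^n$ has a piecewise-regular extension to $\R^n$.

\noindent(b) A function on a nonsingular algebraic set $V\subset\R^n$ is piecewise-regular if and only if it is continuous and quasirational. Every such function has a continuous quasirational extension to $\R^n$.
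\end{corollary}

\noindent\textit{Proof.} For (a), apply Theorem \ref{thmA} to the extension given by Theorem \ref{thmB}. Part (b) follows from the two theorems, because a semialgebraic subset of $V$ of dimension less than $\dim V$ is nowhere dense in the manifold $V$.\qed\vspace*{2mm}

Let us compare our arguments with the earlier ones. In \cite{Bi}, Theorem \ref{thmA} is proved by induction on dimension. That proof uses auxiliary subvarieties, complexification, and the theorem of Koll\'ar and Nowak \cite{KoNo} on restrictions of continuous rational functions. We need none of these, since l'H\^opital's rule gives the values of $h/w$ on $\Z(w)$ directly.

For Theorem \ref{thmB} we retain the plan of \cite{Bi}, which is to correct the extension on one piece of $S$ at a time by means of a factor $u^{2m}/(u^{2m}+v^2)$ and the \L{}ojasiewicz inequality. Factors of this kind go back to \cite{No} and \cite[Section 2]{KoNo}. Most of the work in \cite{Bi} is spent on constructing a special cell decomposition and isolating neighborhoods of its cells. We show that this construction can be omitted. Our pieces are defined by the signs of whatever polynomials describe the data, and they need be neither connected nor smooth. A neighborhood of a piece is obtained by forgetting its equations. We cut off along this neighborhood with positive parts of polynomials, a device familiar from work on the Pierce--Birkhoff conjecture (cf.\ \cite{De}). Continuity is checked by comparison with a nearest point, as in \cite{Bi}, but a single inequality replaces the tubular neighborhood and the case distinction used there, and the blowing-up used in \cite{KoNo}, \cite{No}.

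\section{Auxiliary results I}

The following basic facts are used without comment (see \cite[Sections 2.2, 2.4, 2.8]{BCR}). A nonempty semialgebraic set has finitely many connected components. These components, the closure of the set and the distance to the set are semialgebraic. The dimension of the set equals that of its Zariski closure.

\begin{lemma}\label{qp}
(a) $QP(\R^n)$ is a ring. For every polynomial $s$, it contains $s$ and $s^+:=\max\{s,0\}$.

\noindent(b) Every $h\in QP(\R^n)$ is semialgebraic, and there is a finite set $\mathcal{P}$ of polynomials such that $h(x)\in\{P(x):P\in\mathcal{P}\}$ for all $x\in\R^n$.
\end{lemma}

\noindent\textit{Proof.} (a) Polynomials are basic quasipolynomial, and so are products of basic quasipolynomial functions. Moreover, $s^+=s/2+|s|/2$.

(b) Let $h=b_1+\cdots+b_k$, where $b_i$ is continuous and $|b_i|=|v_i|$ for a polynomial $v_i$. The function $b_i$ vanishes on $\Z(v_i)$ and equals $v_i$ or $-v_i$ on each connected component of $\R^n\setminus\Z(v_i)$, so it is semialgebraic. Take for $\mathcal{P}$ the set of all sums $\pm v_1\pm\cdots\pm v_k$.\qed

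\begin{lemma}\label{charts}
A nonsingular Zariski locally closed subvariety $V\subset\R^n$ of dimension $d$ is a finite union of Zariski open subsets $V'$ with the following property. After a permutation of the variables, $x_1,\ldots,x_d$ are local analytic coordinates at every point of $V'$, and the partial derivatives in these coordinates of any regular function on $V'$ are regular on $V'$.
\end{lemma}

\noindent\textit{Proof.} By the Jacobian criterion \cite[Section 3.3]{BCR}, each point of $V$ has a Zariski open neighborhood $\Omega$ in $\R^n$ in which $V$ is given by polynomial equations $F_1=\cdots=F_{n-d}=0$ such that, after a permutation of the variables, $\Delta:=\det(\partial F_i/\partial x_{d+j})$ has no zero in $\Omega$. By the implicit function theorem, $x_1,\ldots,x_d$ are local analytic coordinates on $V':=V\cap\Omega$. By Cramer's rule, each first partial derivative of $x_{d+j}$ in these coordinates is a polynomial divided by $\Delta$. The chain rule now gives the assertion on regular functions. Finitely many sets $V'$ cover $V$, as the Zariski topology is Noetherian.\qed

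\section{Proof of Theorem \ref{thmA}}

Let $g:V\to\R$ be continuous and equal to $h/w$ on $V\setminus\Z(w)$, where $h\in QP(\R^n)$ and $\Z(w)\cap V$ is nowhere dense in $V$. The graph of $g$ is the closure in $V\times\R$ of the graph of $(h/w)|_{V\setminus\Z(w)}$, so $g$ is semialgebraic. Let $\mathcal{P}$ be as in Lemma~\ref{qp}(b).

We may assume that $V$ is one of the sets $V'$ of Lemma \ref{charts}. For $e\in\R^d$, let $\partial_e$ denote the derivative in the direction $e$ in the coordinates $x_1,\ldots,x_d$. It preserves regular functions on $V$. Hence the sets
$$\{x\in V:\partial_e^lw(x)\neq0\},\qquad e\in\R^d,\ l\geq0,$$
are Zariski open. They cover $V$. Indeed, if $x$ belonged to none of them, the analytic function $w$ would vanish on every diameter of a small coordinate ball centered at $x$, hence on a neighborhood of $x$ in $V$. Passing to a finite subcover, we get a finite set $E\subset\R^d$ and an integer $N$ such that the sets with $e\in E$ and $l\leq N$ cover $V$.

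The function $g$ is regular on each of the finitely many semialgebraic sets
$$T_{e,l,P}:=\Big\{x\in V:\ \partial_e^lw(x)\neq0,\ \ g(x)=\frac{\partial_e^lP(x)}{\partial_e^lw(x)}\Big\},$$
where $e\in E$, $0\leq l\leq N$ and $P\in\mathcal{P}$. It remains to show that every $x\in V$ lies in one of them.

Choose $e\in E$ and $l\leq N$ with $\partial_e^lw(x)\neq0$ and $l$ as small as possible. Let $\gamma$ be the analytic arc in $V$ with $\gamma(0)=x$ given in local coordinates by $t\mapsto(x_1,\ldots,x_d)+te$. Then $w\circ\gamma$ has order exactly $l$ at $0$, and so $w(\gamma(t))\neq0$ for small $t\neq0$. Since $\mathcal{P}$ is finite, there are $P\in\mathcal{P}$ and nonzero numbers $t_\nu\to0$ with $h(\gamma(t_\nu))=P(\gamma(t_\nu))$. By the continuity of $g$, the analytic function $\psi(t):=P(\gamma(t))-g(x)w(\gamma(t))$ satisfies
$$\psi(t_\nu)=\big(g(\gamma(t_\nu))-g(x)\big)\,w(\gamma(t_\nu))=o(|t_\nu|^l).$$
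Thus the Taylor series of $\psi$ at $0$ has no nonzero term of degree at most $l$. In particular,
$$0=\psi^{(l)}(0)=\partial_e^lP(x)-g(x)\,\partial_e^lw(x),$$
that is, $x\in T_{e,l,P}$.\qed

\section{Auxiliary results II}

We use the \L{}ojasiewicz inequality in the following form \cite[Theorem 2.6.6]{BCR}. \textit{If $v,\delta:\R^n\to\R$ are continuous semialgebraic functions with $\Z(v)\subset\Z(\delta)$, then $\delta^r=\beta v$ for some integer $r\geq1$ and some continuous function $\beta:\R^n\to\R$.}

\begin{proposition}\label{piece}
Let $C=U\cap X$ be nonempty, where $X\subset\R^n$ is an algebraic set and $U=\{s_1>0,\ldots,s_k>0\}$ for some polynomials $s_i$ (with $U=\R^n$ if $k=0$). Let $f:\overline{C}\to\R$ be continuous, regular on $C$ and zero on $\overline{C}\setminus C$. Then there is a continuous function $g:\R^n\to\R$ such that:\vspace*{1mm}

\noindent(a) $g$ equals $f$ on $C$, is regular on $U$, and vanishes outside $U$;

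\noindent(b) $wg\in QP(\R^n)$ for some polynomial $w$ with $\dim\Z(w)<\dim C$.
\end{proposition}

\noindent\textit{Proof.} We may replace $X$ by the Zariski closure of $C$, since this does not change $U\cap X$. Choose polynomials $v,p,q$ such that $X=\Z(v)$, $q$ has no zero in $C$, and $f=p/q$ on $C$. Let $\delta$ be the distance to $X$, and write $\delta^r=\beta v$ as above. Fix an integer $m>r$ and put
$$u:=q\,s_1\cdots s_k,\qquad a:=p\,s_1^+\cdots s_k^+,\qquad w:=u^{2m}+v^2,$$
$$g:=\frac{a\,u^{2m-1}}{w}\ \mbox{ on }\R^n\setminus\Z(w),\qquad g:=0\ \mbox{ on }\Z(w).$$

As $u$ has no zero in $C$, we have
$$\Z(w)=X\cap\Z(u)\subset X\setminus C=X\setminus U.$$
The function $a$ is a polynomial on $U$ and is zero outside $U$. On $C$ we have $v=0$, so $g=a/u=p/q$ there. This proves (a).

Every irreducible component of $X$ meets $C$, so none is contained in $\Z(w)$. Hence $\dim\Z(w)<\dim X=\dim C$. Also $wg=au^{2m-1}\in QP(\R^n)$ by Lemma \ref{qp}(a). This proves (b).

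It remains to check that $g$ is continuous at each point $c\in\Z(w)$. Extend $f$ to $X$ by zero. The extension is continuous, since it is so on each of the closed sets $\overline{C}$ and $X\setminus U$. It satisfies
$$f(c)=0\quad\mbox{ and }\quad a=uf\ \mbox{ on }X.$$
For $x\notin\Z(w)$, choose $y\in X$ with $|x-y|=\delta(x)$. Then $|y-c|\leq2|x-c|$. Near $c$ the functions $a,u$ are Lipschitz and $f$ is bounded. So there is a constant $L$ such that, for $x$ near $c$,
$$|a(x)-u(x)f(y)|\leq|a(x)-a(y)|+|f(y)|\,|u(y)-u(x)|\leq L\delta(x).$$
The definition of $w$ gives $|u|\leq w^{1/(2m)}$ and $\delta=|\beta v|^{1/r}\leq|\beta|^{1/r}w^{1/(2r)}$. Therefore
$$|g(x)|\leq\frac{|f(y)|\,u(x)^{2m}+L\delta(x)\,|u(x)|^{2m-1}}{w(x)}
\leq|f(y)|+L\,|\beta(x)|^{\frac1r}\,w(x)^{\frac1{2r}-\frac1{2m}}.$$
As $x\to c$, we have $f(y)\to0$ and $w(x)\to0$. Since $m>r$, it follows that $g(x)\to0=g(c)$.\qed

\section{Proof of Theorem \ref{thmB}}

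Write $S$ as a finite union of semialgebraic sets $S_j$ on which $f$ is regular. Choose a finite set $\Sigma$ of polynomials, stable under $s\mapsto-s$, such that every $S_j$ is a Boolean combination of the sets $\{s>0\}$, $s\in\Sigma$. For $x\in\R^n$ and $I\subset\Sigma$, put
$$I(x):=\{s\in\Sigma:s(x)>0\},$$
$$C_I:=\{x\in\R^n:I(x)=I\},\qquad U_I:=\{x\in\R^n:I(x)\supset I\}.$$
The nonempty sets $C_I$ will be called \textit{pieces}. They form a partition of $\R^n$, and each $S_j$ and each $U_I$ is a union of pieces. Moreover, $C_I=U_I\cap X_I$, where $X_I$ is the set of common zeros of those $s\in\Sigma$ for which neither $s$ nor $-s$ is in $I$. So every piece has the form required in Proposition \ref{piece}.

List the pieces contained in $S$ as $C_{I_1},\ldots,C_{I_M}$, in order of nondecreasing cardinality of $I_i$. Write $C_i:=C_{I_i}$, $U_i:=U_{I_i}$ and $B_i:=C_1\cup\cdots\cup C_i$, with $B_0:=\emptyset$. Then
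\begin{equation}\tag{$*$}
\overline{C_i}\setminus C_i\subset B_{i-1}\quad\mbox{ and }\quad U_i\cap B_{i-1}=\emptyset.
\end{equation}
Indeed, a point $x\in\overline{C_i}\setminus C_i$ lies in $S$ because $S$ is closed, and $I(x)\subsetneq I_i$ because positivity is an open condition. This gives the inclusion. If $x\in U_i$, then either $x\in C_i$ or $I(x)\supsetneq I_i$, and in both cases $x\notin B_{i-1}$.

We now construct continuous functions $g_1,\ldots,g_M$ on $\R^n$, each regular on every piece, such that
$$g_1+\cdots+g_i=f\ \mbox{ on }B_i.$$
Let $i\geq1$ and suppose that $g_1,\ldots,g_{i-1}$ have been constructed. The function $f-(g_1+\cdots+g_{i-1})$ is continuous on $\overline{C_i}$, regular on $C_i$ and, by $(*)$, zero on $\overline{C_i}\setminus C_i$. Apply Proposition \ref{piece} to it with $U=U_i$, and denote the resulting function and polynomial by $g_i$ and $w_i$. Every piece either lies in $U_i$ or misses it, so $g_i$ is regular on every piece. The required equality holds on $C_i$ by the choice of $g_i$. It holds on $B_{i-1}$ because, by $(*)$, $g_i$ vanishes there.

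Finally, put
$$g:=g_1+\cdots+g_M,\qquad w:=w_1\cdots w_M,\qquad h:=wg.$$
The function $g$ is continuous and equals $f$ on $B_M=S$. Each $w_ig_i$ belongs to the ring $QP(\R^n)$, hence so does $h$. Furthermore,
$$\dim\Z(w)=\max_i\dim\Z(w_i)<\max_i\dim C_i=\dim S.$$
In particular, $\Z(w)$ is nowhere dense in $\R^n$, so $g$ is quasirational.\qed\vspace*{2mm}

\noindent\textbf{Remark.} The extension $g$ is regular on every piece, whether or not the piece lies in $S$. Thus the construction also yields Corollary \ref{cor}(a) without Theorem \ref{thmA}.

\end{document}
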